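\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\obsc}{obs_c}
\DeclareMathOperator{\tr}{tr}

\title{Planar graphs have unbounded convex obstacle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{convex obstacle number} of a graph $G$ is the least $h$ such that $G$ is the visibility graph of a planar point set among $h$ convex polygons.
It is at most five for outerplanar graphs, and it has been an open problem whether it is bounded for planar graphs.

We show that it is not: for every $h$, some planar graph of treewidth at most three has convex obstacle number larger than $h$.
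This holds even though edges may cross and obstacles may overlap.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite set of points and $\mathcal O$ a finite set of closed polygons in the plane, called \emph{obstacles}.
Two points \emph{see} each other if the segment between them meets no obstacle.
The pair $(P,\mathcal O)$ is an \emph{obstacle representation} of the graph on $P$ whose edges are the pairs that see each other.
The \emph{obstacle number} $\obs(G)$ is the least number of obstacles with which $G$ can be represented.
If only convex obstacles are allowed, we obtain the \emph{convex obstacle number} $\obsc(G)$.
We do not require the obstacles to be disjoint, which only makes lower bounds stronger.

\subsection{Obstacle numbers of planar graphs}

Both parameters go back to Alpert, Koch, and Laison~\cite{AKL}.
For general graphs, the worst case is known up to a logarithmic factor.
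Balko, Cibulka, and Valtr~\cite{BCV} represented every $n$-vertex graph with $O(n\log n)$ convex obstacles, and with $O(n)$ of them if its chromatic number is bounded.
Balko et al.~\cite{BCG} showed that some bipartite graphs need $\Omega(n)$ convex obstacles.
This lower bound, like that of Mukkamala, Pach, and P\'alv\"olgyi~\cite{MPP}, comes from counting.
Such counting estimates say nothing about planar graphs, which are too few.

Alpert, Koch, and Laison raised the problem of bounding these parameters for outerplanar and planar graphs; see also~\cite{CLPW,FSS,MPP}.
They proved that outerplanar graphs need at most one obstacle.
Gimbel, Ossona de Mendez, and Valtr~\cite{GOV} proved the same for bipartite planar graphs, and Berman et al.~\cite{Berman} found planar graphs that need two.
For convex obstacles, Fulek, Saeedi, and Sar{\i}\"oz~\cite{FSS} showed that five suffice for every outerplanar graph, and that some trees need four if the obstacles are disjoint.
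Unbounded lower bounds for planar graphs were known when crossings are forbidden or limited~\cite{DHKL,FSS,GOV}.

We settle the problem for convex obstacles, with no restriction on the drawing.

\begin{theorem}\label{thm-main}
For every positive integer $h$, there is a planar graph $G$ of treewidth at most three with
\[
\obsc(G)>h.
\]
\end{theorem}

The proof relies on Ramsey's theorem, so the graphs are very large.
It uses convexity throughout and gives no lower bound on $\obs(G)$.

\subsection{Outline of the proof}

In the construction of Fulek, Saeedi, and Sar{\i}\"oz, the vertices lie along convex arcs and most edges pass through narrow apertures.
We show that a similar picture is forced in every representation of our graph.
The main new fact concerns triangles.
If many triangles pass through the same three apertures, then the slopes of their three sides are related, up to a small error, by M\"obius maps.
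The reason is that the three convex arcs distort the slopes in the same direction, so the distortions cannot cancel (Section~\ref{sec-geometry}).

Consequently, a strip of triangles that ends in the same kind of triangle with which it began yields a M\"obius map.
Our graph, defined in Section~\ref{sec-graph}, contains the same strip at two different depths.
At the first depth the map moves a certain sequence of slopes by many steps, and at the second depth it moves an equivalent sequence by few steps.
In Section~\ref{sec-proof} we show that these sequences grow exponentially.
The trace of the map then gives a contradiction.

Applying Ramsey's theorem to the children of a vertex, and examining the angle they span, is an idea from~\cite[Section~3]{FSS}.
It reappears in Lemmas~\ref{lem-cone} and~\ref{lem-local}.

\section{Sequences of edges and triangles}\label{sec-geometry}

Fix a representation of a graph without isolated vertices with $h$ convex obstacles.
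We enlarge the obstacles slightly and perturb the vertices so that no two pairs of vertices span equal or parallel lines.
An obstacle \emph{blocks} a segment if it meets it.
Two edges are \emph{distant} if they form an induced matching.

We call a quantity \emph{bounded} if it is bounded by a function of $h$.
The letter $R$ denotes a bounded positive integer, which we increase when needed.

Divide the circle of directions into eight equal arcs.
The \emph{color} of a directed edge $pq$ records the arc containing its direction.
It also records, for each obstacle, whether it lies to the \emph{left} of the line $pq$, lies to the \emph{right} of it, meets it \emph{behind} $p$, or meets it \emph{ahead} of $q$.
For a given color, the \emph{slope} of a line is the tangent of its counterclockwise angle from the middle of the arc.
A directed line is \emph{admissible} if its direction is in the arc, all left obstacles are strictly to its left, and all right obstacles are strictly to its right.
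If two admissible lines meet at $z$, then every line through $z$ of intermediate slope is admissible.

\begin{lemma}\label{lem-cone}
Let $wa$ and $wa'$ be edges of the same color, and let $W$ be the closed convex angle they span.
Every obstacle that meets $W$ is ahead.
The vertex $w$ sees every vertex in the triangle $waa'$.
If an edge has an endpoint in $W$ that is adjacent to $w$, then $w$ sees every point of this edge in $W$.
\end{lemma}

\begin{proof}
Left and right obstacles miss $W$, and an obstacle behind $w$ that met $W$ would contain~$w$.
An obstacle $O$ that is ahead contains a segment $s$ joining the two sides of $W$ beyond $a$ and $a'$.
Let $b\in W\setminus O$ be on the same side of $s$ as $w$.
Then $O$ does not block $wb$, as otherwise $b$ would lie between two points of $O$.
All the points in the statement are on this side of $s$, since no edge crosses $s$.
\end{proof}

\begin{lemma}\label{lem-slit}
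Let $pq$ and $p'q'$ be distant crossing edges of the same color, where $pq$ has the smaller slope.
\begin{enumerate}[label=(\roman*)]
\item Every obstacle blocking $pp'$ is behind, and every obstacle blocking $qq'$ is ahead.
\item An admissible line of slope at least that of $p'q'$ has $p$ on its left and $q$ on its right.
An admissible line of slope at most that of $pq$ has $p'$ on its right and $q'$ on its left.
\end{enumerate}
\end{lemma}

\begin{proof}
Left and right obstacles miss $pp'$.
An obstacle that is ahead and meets $pp'$ would contain the crossing.
This and symmetry give~(i).

A segment from a point of $pq'$ to a point behind $p'$ on the line $p'q'$ meets the edge $pq$.
So an obstacle blocking $pq'$ is not behind, and similarly it is not ahead.
Hence it is a left obstacle.
The slope of $pq'$ is smaller than that of $p'q'$.
Thus a line as in the first part of~(ii) that did not have $p$ on its left would have no point of $pq'$ on its left, and would not be admissible.
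The other three statements are symmetric.
\end{proof}

A sequence of points $a_1,\dots,a_n$ is a \emph{cap} if the vectors $a_{i+1}-a_i$ turn monotonically through a total angle smaller than $\pi$.
For $i<j$, the \emph{inside} of the chord $a_ia_j$ is the side of the line $a_ia_j$ towards which the cap turns.
The other side is its \emph{outside}.
The \emph{depth} of a point with respect to the chord is its signed distance from this line, positive inside.

Pairwise distant and pairwise crossing edges $e_i=p_iq_i$, $1\le i\le n$, of one color form a \emph{crossing sequence} if their slopes are monotone and, for $i<j<k$, the point $p_j$ lies in the triangle spanned by $p_i$, $p_k$, and $e_i\cap e_k$, and likewise for $q_j$.
We call $e_1\cap e_n$ the \emph{pinhole} of the sequence.
Crossing sequences have the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item The points $p_i$ form a cap, and so do the points $q_i$.
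Both caps turn clockwise if the slopes increase, and counterclockwise otherwise.
A line whose direction is between those of $e_1$ and $e_n$ crosses every line $q_iq_j$ from the outside to the inside.
In particular, the signed distance of $q_i$ from such a line is monotone in $i$.
\item Let two admissible lines meet at $z$, and suppose that the slopes of $e_{j-1}$ and $e_{j+1}$ lie weakly between their slopes.
Then the slopes of $p_jz$ and $zq_j$ lie between those of $e_{j-1}$ and $e_{j+1}$.
\end{enumerate}
Property (C1) holds because each cap lies in the triangle spanned by its ends and the pinhole.
For (C2), apply Lemma~\ref{lem-slit}(ii) to the lines through $z$ parallel to $e_{j-1}$ and $e_{j+1}$.

A \emph{M\"obius map} is a map $x\mapsto(\alpha x+\beta)/(\gamma x+\delta)$ with real coefficients and $\alpha\delta\neq\beta\gamma$.
Two monotone real sequences $(x_i)$ and $(y_i)$ of length $n$ are \emph{equivalent} if there is a M\"obius map $f$ such that
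\[
f(x_i)\text{ lies between }y_{i-R}\text{ and }y_{i+R}\qquad\text{for }R<i\le n-R.
\]
After increasing $R$, the map $f$ has no pole between $x_R$ and $x_{n-R}$, so it is monotone there.
It follows that equivalence is symmetric and transitive, at the cost of increasing $R$.
We use transitivity only a bounded number of times, and we discard a bounded number of terms at the ends of a sequence without comment.
A sequence is \emph{lacunary} if it is equivalent to a positive increasing sequence $(\xi_i)$ with $\xi_{i+R}\ge 2\xi_i$ for all $i$.

We now study two kinds of sequences of triangles.
A sequence of equally oriented triangles $a_ib_ic_i$ is \emph{ordinary} if each of its three sides forms a crossing sequence.
Denote the three pinholes by $z_{ab}$, $z_{bc}$, and $z_{ca}$.

\begin{lemma}\label{lem-ordinary}
In an ordinary sequence, the slope sequences of the three sides are equivalent.
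Moreover, the line $z_{ab}z_{bc}$ misses the convex hull of the points $b_i$, and the projection of $b_i$ from $z_{bc}$ to $b_1b_n$ lies between the projections of $b_{i-R}$ and $b_{i+R}$ from $z_{ab}$.
\end{lemma}

\begin{proof}
By symmetry and (C1), we may assume that the triangles are counterclockwise and that all slopes increase.
For a line $\ell$ meeting the segment $a_1a_n$ at $x$, put $r_a(\ell)=|a_1x|/|xa_n|$.
Define $r_b$ and $r_c$ in the same way.
For lines through $z_{ab}$ we have $r_b=k_{ab}r_a$, where
\[
k_{ab}=\frac{|z_{ab}b_1|}{|z_{ab}a_1|}\Big/\frac{|z_{ab}b_n|}{|z_{ab}a_n|}.
\]
Define $k_{bc}$ and $k_{ca}$ cyclically.
By the law of sines, $k_{ab}k_{bc}k_{ca}=\Lambda_1/\Lambda_n$, where $\Lambda_j$ is the product of
\[
\frac{\sin\angle a_jz_{ab}z_{ca}}{\sin\angle b_jz_{ab}z_{bc}}
\]
and its two cyclic analogues.
The two angles here have a fixed sum smaller than $\pi$, and the first one grows as the side rotates counterclockwise about $z_{ab}$.
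Hence $\Lambda_1<\Lambda_n$, that is, $k_{ab}k_{bc}k_{ca}<1$.

The triple $(a_i,z_{ab},z_{ca})$ is counterclockwise for $i=1$ and $i=n$.
It is therefore counterclockwise for every $i$, as $a_i$ lies in the triangle $a_1z_{ab}a_n$.
Draw $a_1a_n$ horizontally from left to right.
Then $a_i$ lies above it and sees $z_{ab}$ to the right of $z_{ca}$, and so $r_a(z_{ab}a_i)\le r_a(z_{ca}a_i)$.
The cyclic analogues hold at $b_i$ and $c_i$.
Together with (C2), they give
\begin{align*}
r_b(z_{bc}b_i)\le r_b(z_{ab}b_i)
&<k_{ab}\,r_a(z_{ab}a_{i+2})\le k_{ab}\,r_a(z_{ca}a_{i+2})\\
&<k_{ab}k_{ca}\,r_c(z_{ca}c_{i+4})\le k_{ab}k_{ca}\,r_c(z_{bc}c_{i+4})\\
&<k_{ab}k_{ca}k_{bc}\,r_b(z_{bc}b_{i+6})<r_b(z_{bc}b_{i+6}).
\end{align*}
This proves the second sentence of the lemma.
The first follows from (C2), because $r_b$ is a M\"obius function of the slope on each of the two pencils.
\end{proof}

Triangles need not be ordinary, as one side may graze an obstacle along which the opposite vertices lie.
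A sequence of triangles is \emph{tangential} if its vertices can be named $a_i,b_i,c_i$ so that the edges $c_ib_i$ form a crossing sequence, the points $a_i$ form a cap turning oppositely to the other two caps, and the following conditions hold.
\begin{enumerate}[label=(T\arabic*)]
\item For $i<j$, the point $b_k$ is outside $a_ia_j$ if $k<i$, and inside it if $k>j$.
\item For $i<j<k<l$, the point $a_l$ is deeper than $b_k$ with respect to $a_ia_j$.
\item Conditions (T1) and (T2) hold for the reversed sequence with $c$ in place of $b$.
\end{enumerate}
We call $a_i$ the \emph{middle} vertices.
By (T1) and (T3), the direction of $a_ia_j$ lies between those of $c_{i-1}b_{i-1}$ and $c_{j+1}b_{j+1}$.

\begin{lemma}\label{lem-tangential}
Let $(a_ib_ic_i)$ be a tangential sequence, named as above.
\begin{enumerate}[label=(\roman*)]
\item The slopes of $c_ib_i$ are equivalent to the slopes of $a_ia_{i+1}$, and they are lacunary.
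\item If $(a_ib_ic'_i)$ is tangential with middle vertices $b_i$, then the slopes of $c'_ia_i$ are equivalent to the slopes of $c_ib_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence in (i) was noted above.
Renumber so that the indices run from $-5$ to $n+5$, and let $\alpha_j$ be the line $a_ja_{j+1}$.
Choose coordinates $(X,Y)$ so that $Y$ is the depth with respect to $\alpha_1$ and the outside of $\alpha_j$, $j\ge2$, is the side of larger $X$.
Then $\alpha_j$ has an equation $X=\kappa_jY+\text{const}$, where $\kappa_j$ decreases.
Both $Y(a_j)$, for $j\ge2$, and $Y(b_j)$ increase, the latter by (C1) and (T1).
Put $Y_0=Y(a_3)$.
By (T3), we have $Y(c_j)<0<Y_0$ for $j\ge3$.

Let $U$ be the depth with respect to $\alpha_n$, measured parallel to the $X$-axis.
Along $\alpha_j$, it decreases at rate $\sigma_j=\kappa_j-\kappa_n$ per unit of $Y$.
From now on, all indices of $\sigma$ and $\tau$ lie between $5$ and $n-5$.
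Since $b_{j+2}$ is inside $\alpha_j$, we have
\begin{equation}\label{eq-forward}
\sigma_j\bigl(Y(b_{j+2})-Y(a_j)\bigr)>U(a_j)-U(b_{j+2}),\qquad\text{where }U(a_j)>0>U(b_{j+2}).
\end{equation}
For $k\ge j+2$, the point $c_{j+1}$ is inside $\alpha_k$, and $U(c_{j+1})<U(a_j)$ by (T3).
Hence
\begin{equation}\label{eq-backward}
\sigma_k\bigl(Y(a_k)-Y_0\bigr)<\sigma_k\bigl(Y(a_k)-Y(c_{j+1})\bigr)<U(c_{j+1})-U(a_k)<U(a_j).
\end{equation}
By (T2), $Y(b_{m+2})<Y(a_{m+3})$.
So for $m=j$ and $m=j+3$ we get
\[
\sigma_{j+6}\bigl(Y(a_{j+6})-Y_0\bigr)<U(a_m)<\sigma_j\bigl(Y(a_{m+3})-Y(a_m)\bigr).
\]
Adding these two inequalities gives $2\sigma_{j+6}<\sigma_j$.
Since $1/\sigma_j$ is a M\"obius function of the slope of $\alpha_j$, this proves~(i).

For (ii), let $\beta_j$ be the line $b_jb_{j+1}$, with equation $X=\kappa'_jY+\text{const}$.
The two caps turn oppositely, so $\kappa'_j$ increases and the outside of $\beta_j$ is the side of smaller $X$.
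By~\eqref{eq-forward}, the direction of $a_jb_{j+2}$ is between those of $\alpha_j$ and $\alpha_n$.
Thus $a_j$ is outside $\beta_{j+2}$ by (C1).
It follows that, in the second sequence, $a$ plays the role of $b$ and $c'$ plays the role of $c$.
For $3\le k<n$, the point $c'_k$ is outside $\beta_1$ and inside $\beta_n$, while $a_3$ is inside $\beta_1$ and outside $\beta_n$.
Therefore $Y(c'_k)<Y_0$.

Let $V$ be the depth with respect to $\beta_{n-2}$, again measured parallel to the $X$-axis, and put $\tau_j=\kappa'_{n-2}-\kappa'_j$.
Then \eqref{eq-forward} and~\eqref{eq-backward} hold with $b,a,c',V,\tau$ in place of $a,b,c,U,\sigma$.
The sum $U+V$ is an affine function of $Y$ alone.
It is negative at $b_{n-1}$ and positive at $b_{n+2}$, so it is negative whenever $Y\le Y(b_{n-1})$.
Consequently,
\[
\tau_{j+4}\bigl(Y(b_{j+4})-Y_0\bigr)<V(b_{j+2})<-U(b_{j+2})<\sigma_j\bigl(Y(b_{j+2})-Y_0\bigr),
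\]
and so $\tau_{j+4}<\sigma_j$.
We have $Y(b_5)>Y_0$, as $b_5$ is inside $\alpha_3$ and outside $\alpha_n$.
Hence the symmetric argument gives $\sigma_{j+4}<\tau_j$.
Thus $(\sigma_j)$ and $(\tau_j)$ are equivalent, and (ii) follows from~(i).
\end{proof}

The \emph{labels} of an ordinary or tangential sequence are the slopes of a side that forms a crossing sequence.
By Lemma~\ref{lem-ordinary}, they are well defined up to equivalence.

\section{The graph and its representations}\label{sec-graph}

\subsection{The construction}

The graph $G$ depends on a depth $H$ and on integers $M_0,\dots,M_{H-1}$.
Some of its vertices, called \emph{nodes}, form a rooted tree.
Every node $y$ has a \emph{mate} $\bar y$ and two \emph{poles} $p(y)$ and $u(y)$.
We call $u(y)$ the \emph{apex} of $y$.
The node is adjacent to its mate and to both poles.
The mate is adjacent to $p(y)$ but not to $u(y)$.

We start with four such vertices for the root.
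For every node $y$ of depth $d<H$, we add a path
\[
q_{-M_d},\dots,q_{-1},\ q_0=\bar y,\ q_1,\dots,q_{M_d}
\]
whose vertices other than $q_0$ are new.
We join $y$ to every $q_j$, the vertex $u(y)$ to $q_j$ for odd $j>0$, and the vertex $p(y)$ to $q_j$ for even $j<0$.
The \emph{children of kind $1$} of $y$ are $q_3,q_7,q_{11},\dots$, with poles $p=y$ and $u=u(y)$.
The \emph{children of kind $2$} are $q_{-4},q_{-8},\dots$, with poles $p=y$ and $u=p(y)$.
The mate of a child is its neighbor on the path towards $q_0$.
By \emph{siblings} we mean children of one node that have the same kind.

The graph is planar.
When $y$ is created, it has a face with corner $\bar y\,y\,u(y)$ and a face with corner $\bar y\,y\,p(y)$.
We draw the two halves of the path in these faces, and each child obtains two such faces of its own.
The sets $\{y,\bar y,p(y),u(y)\}$, $\{y,u(y),q_j,q_{j+1}\}$, and $\{y,p(y),q_{-j},q_{-j-1}\}$, for $j\ge0$, are the bags of a tree decomposition of width three.

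The \emph{territory} of $y$ consists of $y$, $\bar y$, and all vertices added for $y$ and its descendants.
Two nodes are \emph{independent} if they are distinct and neither descends from the other.
Territories of independent nodes are disjoint, and no edge joins them.

The ordered triples $(y,q_j,q_{j+1})$ are the \emph{fan triangles} with \emph{owner} $y$.
For any two vertices of such a triangle, some pole of $y$ is adjacent to exactly one of them.
We put $D(y)=(y,q_0,q_1)$.
For a child $x$ of $y$, let $\Delta(x)$ be the fan triangle with vertices $y,x,\bar x$.
It shares the side $x\bar x$ with $D(x)$.

We choose $H$ in Section~\ref{sec-proof} as a function of $h$.
Then we take $N$ large with respect to $h$, then $N_1$ large with respect to $N$, and finally $M_{H-1},\dots,M_0$, each large with respect to the previous choices.
Suppose for contradiction that $G$ has a representation with $h$ convex obstacles.

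\subsection{Twins}

The \emph{pattern} of a list of vertices records how the arguments, in $[0,2\pi)$, of the vectors between them are ordered, which obstacles block which pairs, and the colors of the edges.
It determines the orientations of all triples.

Territories of siblings are naturally isomorphic.
We apply Ramsey's theorem from the leaves towards the root and keep $N_1$ children of each kind at every node.
We do this so that the natural isomorphisms between kept siblings map kept nodes to kept nodes, and so that any four kept siblings, taken in their order along the path, give the same pattern on their territories and poles.
We refer to this as \emph{homogeneity}.
From now on, nodes are kept nodes and owners are different from the root.
The \emph{twins} of a fan triangle are its images at the siblings of its owner, including the triangle itself.

\begin{lemma}\label{lem-local}
Let $e_i=a_ib_i$, $1\le i\le N_1$, be corresponding sides of the twins of a fan triangle.
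Either these edges cross pairwise, or, possibly after reversing their order, they form a \emph{funnel}: the points $a_i$ and the points $b_i$ form oppositely turning caps, \textup{(T1)} holds, and for $i<j<k$,
\begin{equation}\label{eq-funnel}
a_j\in\operatorname{conv}\{a_i,b_i,b_k\}\qquad\text{and}\qquad b_j\in\operatorname{conv}\{a_i,b_i,a_k\}.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity, we may assume that the edges are pairwise disjoint.
We first note that
\begin{equation}\label{eq-avoid}
\text{the segments $a_ib_k$ and $a_kb_i$ miss $e_j$ for $i<j<k$.}
\end{equation}
Indeed, one obstacle blocks $a_ib_k$ for all $i<k$.
A line strictly separating $e_j$ from this obstacle has neither $a_i$ nor $b_k$ on the side of $e_j$.
The other segment is treated in the same way.

The conclusion we prove is symmetric in $a$ and $b$.
So assume that a pole $w$ is adjacent to all $a_i$ and to no $b_i$.
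The edges $wa_i$ have one color and monotone slopes.
By Lemma~\ref{lem-cone}, no $b_i$ lies in the angle they span.
After reversing the order if needed, each $e_j$ therefore crosses the rays $wa_k$ for all $k>j$.
It crosses them between $w$ and $a_k$.
Otherwise, by homogeneity, it would pass beyond both $a_{j+1}$ and $a_{j+2}$, and an obstacle blocking $a_{j+1}a_{j+2}$ would hide a point of $e_j$ from $w$, contrary to Lemma~\ref{lem-cone}.

Suppose that the points $b_i$ appear around $w$ in the same order as the points $a_i$.
Then $b_1$ is in front of $e_2$ and $a_3$ is hidden by $e_2$, as seen from $w$, which contradicts~\eqref{eq-avoid}.
So the order is $a_1,\dots,a_{N_1},b_{N_1},\dots,b_1$, and all points lie in the angle $a_1wb_1$.
Apply a projective map that sends $w$ to infinity in the upward direction.
The points now appear in this order from left to right, and $e_j$ is below $e_i$ for $i<j$.
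By~\eqref{eq-avoid}, the segment $a_ib_k$ passes below $a_j$ and the segment $a_kb_i$ passes below $b_j$.
This gives~\eqref{eq-funnel} and shows that $b_k$ is below the line $a_ia_j$.

If $a_3$ were above the line $a_1a_2$, then $e_3$, and hence $a_3a_4$, would have smaller slope than $a_1a_2$.
This is impossible, as all triples $a_ia_ja_k$ have the same orientation.
Thus the points $a_i$ form a concave chain, and symmetrically so do the points $b_i$.
In the original plane, these are caps that bulge towards $w$ and turn oppositely.
Finally, for $k<i<j$, the edge $e_k$ starts below the line $a_ia_j$ and passes above $a_i$, so $b_k$ is above this line.
\end{proof}

The \emph{type} of a fan triangle consists of the following data:
\begin{itemize}
\item its orientation and the colors of its sides;
\item for each vertex, the direction in which its twins turn and the first obstacle that blocks all pairs of them;
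\item for each side, whether its twins form a funnel, and in which order.
\end{itemize}
The number of types is bounded.

For a child $x$ of $y$, choose by a fixed rule a shortest sequence of fan triangles of $y$ that leads from $D(y)$ to $\Delta(x)$ and in which consecutive triangles share a side or have the same type.
We call it the \emph{route} of $x$.
It contains each type at most twice, so its length is bounded.

Number the kept siblings by $1,\dots,N_1$.
A node is then given by its \emph{word}, the sequence of kinds along the branch from the root, and by a sequence of \emph{indices}.
The \emph{address} of a triangle on the route of $x$ consists of the word of $x$, the indices of $x$, and the position on the route.
We apply Ramsey's theorem again, with a bounded number of colors, and obtain a large set $I\subseteq\{1,\dots,N_1\}$ with the following properties for increasing sequences of indices from $I$.
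The types along the route of $x$, the ways in which consecutive triangles are related, and the colors of the edges from $x$ to its poles depend only on the word of $x$.
The pattern of any four route triangles depends only on their words, their positions, and the relative order of all their indices.

We only consider such index sequences.
A list of route triangles is \emph{separated} if the last index of each owner occurs in the address of no other member.
The owners are then pairwise independent.
To prove a statement about the pattern of a few members of a separated list, we may spread their indices far apart in $I$, keeping their relative order.
We may then \emph{add twins} on both sides of each member by changing the last index of its owner slightly.
The enlarged list is separated, and replacing an original member by one of these twins does not change the pattern of the original list.

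\begin{lemma}\label{lem-regular}
A separated list of triangles of one type can be ordered so that it is ordinary or tangential.
Which case occurs depends only on the type.
\end{lemma}

\begin{proof}
Each condition involves at most four members, so we may add twins.

Consider first a side whose twins cross pairwise, and let $e,e'$ be this side in two members.
Both have twins with slopes between those of $e$ and $e'$.
By Lemma~\ref{lem-slit}(ii), each of the two edges meets the line of the other, so they cross.
Now take three such edges $p_iq_i$, $p_jq_j$, $p_kq_k$ with increasing slopes.
The type provides an obstacle $O$ that contains a point $r$ between $p_i$ and a twin of $p_i$, and a point $r'$ between $p_k$ and a twin of $p_k$.
By Lemma~\ref{lem-slit}, $O$ is behind, and $r,r'$ lie on opposite sides of the line $p_jq_j$.
So $rr'$ crosses this line behind $p_j$.
The signed area of $rp_jr'$ is a convex combination of four signed areas, each with the sign of $p_ip_jp_k$.
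Hence $p_ip_k$ also crosses the line behind $p_j$.
The same argument applies to the other endpoints.
Thus this side forms a crossing sequence when ordered by slope.

We next record an observation.
\begin{enumerate}[label=($*$)]
\item If a point set is a cap in two orders, then these orders agree up to reversal after deleting at most one point, which is an end in both.
\end{enumerate}
Indeed, each order omits a side of the convex hull whose two exterior angles sum to more than $\pi$, and two such sides share a vertex.
After twins are added, no original member is an end.
So if no side is a funnel, the three orders agree and the list is ordinary.

Otherwise, comparing the directions of turning shows that exactly two sides, say $ab$ and $ac$, are funnels.
They are funnels in opposite orders of the twins.
If not, then by (T1) the line $a_2a_3$ would separate the crossing edges $b_1c_1$ and $b_4c_4$.
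Order the list by the slope of $cb$, in the sense in which the twins of $ab$ form a funnel.
Write $\dots,a^{-1},a,a^{1},\dots$ for the added twins of a vertex $a$ in this order.

By (T1) for the two funnels, the directions of the chords between twins of $a_i$ lie between directions of twins of $c_ib_i$.
Let $O$ be the obstacle that the type assigns to $a$.
Any line strictly separating $a_i$ from $O$ also separates $a_i$ from $a_i^{\pm1}$.
So its normal pointing away from $O$ lies between the outer normals of $a_i^{-1}a_i$ and $a_ia_i^{1}$.
For different members, these ranges of normals are disjoint and appear in the order of the list.
Hence such a line has no $a_j$ with $j\ne i$ on the side of $a_i$.
It follows that the points $a_i$ form a cap that turns in the same direction as the twins, and that the directions of its chords lie between directions of twins of the edges $cb$.
This applies to the enlarged list as well.

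Fix $i<j$ and measure depth with respect to $a_ia_j$.
By (C1), the depth of the points $b$ is monotone along the enlarged list.
The point $b_j^{2}$ is inside $a_ja_j^{1}$ and outside $a_j^{3}a_j^{4}$, so it is inside $a_ia_j$.
By~\eqref{eq-funnel}, $a_i$ lies in the triangle $a_i^{-1}b_i^{-1}b_i^{1}$.
Since $a_i^{-1}$ is inside $a_ia_j$, one of $b_i^{\pm1}$ is outside.
Thus the depth increases, and (T1) holds.
For $j<k<l$, the point $b_k^{1}$ is deeper than $b_k$ and lies in the triangle $a_kb_ka_k^{2}$.
So $a_k^{2}$ is deeper than $b_k$, and $a_l$ is deeper still.
This is (T2), and (T3) is symmetric.
\end{proof}

We always order such a list as in Lemma~\ref{lem-regular}; the order is unique up to reversal.
Now choose a subtree of \emph{active} nodes in which every node of depth less than $H$ has $N$ children of each kind.
We choose it so that the indices lie in $I$, increase along branches, and distinct nodes have distinct last indices.
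Triangles on routes of active nodes are \emph{active}.
Active triangles with pairwise independent owners form a separated list.

\begin{lemma}\label{lem-transfer}
Let $y_1,\dots,y_n$ be pairwise independent active nodes.
Let $(T_i)$ and $(T'_i)$ be lists of active triangles, each of a single type, where $T_i$ and $T'_i$ are owned by $y_i$ or its descendants.
If $T_i$ and $T'_i$ share a vertex, in the same positions for all $i$, then the two lists have the same order.
If they share a side in this way, or have the same type and owner, then their labels are equivalent.
\end{lemma}

\begin{proof}
For the order, it suffices to consider three values of $i$.
Spread the indices, and add copies of each pair $T_i,T'_i$ by shifting the last index of $y_i$ and all later indices slightly up or down.
Both lists stay separated, and in both orders each original member lies between two of its copies.
Now apply ($*$) to the shared vertices.

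Suppose that $T_i$ and $T'_i$ have the same type and owner.
Compare $(T_i)$ with the list in which only $T_j$ is replaced by $T'_j$.
By the first part, $T'_j$ lies between the neighbors of $T_j$, so the labels are equivalent.

Suppose that they share a side.
A side forms a crossing sequence if and only if the caps at its ends turn in the same direction.
So the shared side is a crossing sequence in both lists or in neither.
In the first case, we are done by Lemma~\ref{lem-ordinary}.
In the second case, both lists are tangential.
We use Lemma~\ref{lem-tangential}(i) if they have the same middle vertices, and Lemma~\ref{lem-tangential}(ii) otherwise.
\end{proof}

\begin{lemma}\label{lem-interval}
Let $x,y,x'$ be pairwise independent active nodes such that $D(x),D(y),D(x')$ have the same type and appear in this order.
If $w$ is a pole of both $x$ and $x'$, and $wx$ and $wx'$ have the same color, then $w$ is adjacent to $y$.
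\end{lemma}

\begin{proof}
Add twins, and consider the cap formed by the owners.
Let $O$ block all pairs of twins of $x$.
By Lemma~\ref{lem-cone}, $x$ lies between $w$ and a point of $O$.
Take a line strictly separating $x$ from $O$, and hence from $x^{\pm1}$.
Its parallel through $x$ supports the cap and has $w$ on the other side.
There is such a line through $x'$ as well.
These two lines and the chord $xx'$ bound a triangle that contains $y$ and lies in the triangle $wxx'$.
By Lemma~\ref{lem-cone}, $w$ sees $y$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

All nodes in this section are active.
For a node $x$ and a descendant $x'$, we concatenate the routes along the branch between them and append $D(x')$.
This gives a sequence of triangles from $D(x)$ to $D(x')$, which we call a \emph{track}.
Its \emph{description} lists the types and the ways in which consecutive triangles are related.
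It depends only on the words of $x$ and $x'$.
Consider tracks with one description that start at pairwise independent nodes.
By Lemma~\ref{lem-transfer}, the lists of corresponding triangles all have the same order and equivalent labels.

The \emph{signature} of the word of $x$ consists of the types of $\Delta(x)$ and $D(x)$ and the color of $u(x)x$.
Let $K$ bound the number of signatures.
Starting from the empty word $W_0$, choose words
\[
W_\ell=W_{\ell-1}\,112\,1^{a_\ell}\qquad\text{and}\qquad W'_\ell=W_{\ell-1}\,112\,1^{b_\ell}
\]
with the same signature, where $a_\ell<b_\ell$ belong to $\{3,6,\dots,3K+3\}$.
A node with one of these words has as its apex its ancestor with word $W_{\ell-1}1$.
The number of possible descriptions of a track from $W_\ell$ to $W'_\ell$ is less than some $L$ that depends only on $h$.
We set $H=L(3K+6)+1$.
Then there are $\ell<m\le L$ for which the descriptions coincide.

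Let $t_1,\dots,t_n$ be all nodes with word $W_\ell$, in the order of the triangles $D(t_i)$.
Choose descendants $t'_i$ and $s_i$ of $t_i$ with words $W'_\ell$ and $W_m$, and a descendant $s'_i$ of $s_i$ with word $W'_m$.
The triangles
\[
D(t_i),\quad D(t'_i),\quad D(s_i),\quad D(s'_i)
\]
all have the same type.
Denote their labels, taken on the same side, by $x_i,x'_i,y_i,y'_i$, respectively.
These four sequences are equivalent.
Lemma~\ref{lem-interval} gives the following.
\begin{enumerate}[label=(\alph*)]
\item The nodes $t_i$ with a common apex are consecutive.
Their number $B$ satisfies $N\le B\le n/N$.
The label $x'_i$ lies between $x_{i-B}$ and $x_{i+B}$.
\item The nodes $t_i$ with a common parent form an interval of length $N$.
If $i$ is an inner index of this interval, then $x'_i$ does not lie between the labels $x_j$ of its two ends.
\item If $s$ has word $W_m$ or $W'_m$ and the same apex as $s_i$, then $D(s)$ lies between $D(s_{i-1})$ and $D(s_{i+1})$.
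In particular, $y'_i$ lies between $y_{i-1}$ and $y_{i+1}$.
\end{enumerate}
For (b), we use that the parent of $t_i$ is not adjacent to $t'_i$.
In (a) and (c), two nodes with a common apex that are not independent are each compared with a third node with that apex, independent of both.

\begin{claim}\label{claim-lacunary}
The sequence $(x_i)$ is lacunary on an interval of at least $n/5$ indices.
\end{claim}

\begin{proof}
Let $v_i$ be the parent of $s_i$, and let $v_i^*$ be another sibling of $v_i$.
Let $S_i$ be the set of children of kind $1$ of $v_i$ and $v_i^*$.
Order $S=\bigcup_iS_i$ according to the triangles $D(s)$.
For every $s\in S$, choose a descendant $s'$ with word $W'_m$.
If the list $(\Delta(s_i))$, or a list along the tracks from $s_i$ to $s'_i$, is tangential, then the claim follows from Lemma~\ref{lem-tangential}(i).
So assume that all these types give ordinary sequences.

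Let $e(x)$ denote the edge from the parent of a node $x$ to $x$.
The edges $e(s)$ and $e(s')$ are corresponding sides of triangles of one type.
Let $w_i$ be the slope of $e(s_i)$.
The sequence $(w_i)$ is equivalent to $(x_i)$, and we may assume that it increases.

Let $z$ be the pinhole of the edges $e(s_i)$, and $z'$ the pinhole of the edges $s_i\bar s_i$.
For $s\in S$, let $\lambda(s)$ be the slope of $zs$.
Let $\lambda'(s)$ be the slope of the line from $z$ to the projection of $s$ from $z'$ to $s_1s_n$.
The set $S$ is a cap, so both functions increase along $S$, apart from the first two and last two sets $S_i$, which we ignore.

By (C2), the sequence $(\lambda'(s))_{s\in S}$ is equivalent to the slopes of the edges $s\bar s$.
Following the tracks, it is also equivalent to the slopes of the edges $e(s')$.
Let $f$ be a M\"obius map that realizes the latter equivalence.
By (c), (C2), and Lemma~\ref{lem-ordinary}, we can choose $R$ so that, for every $s\in S_i$, the interval
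\[
\Omega_i=[w_{i-R},w_{i+R}]
\]
contains $\lambda(s)$, $\lambda'(s)$, the slopes of $e(s)$ and $e(s')$, and $f(w_i)$.
We may also assume that $f$ has no pole in $[w_R,w_{n-R}]$, where it increases.

Call an index $i$ with $2R<i<n-2R$ \emph{narrow} if the length of $\Omega_i$ is at most its distance from each of $w_R$ and $w_{n-R}$.
On such an interval, the derivative of any M\"obius map without a pole in $[w_R,w_{n-R}]$ varies by a factor of at most $4$.
We show that
\begin{equation}\label{eq-expand}
f'\ge2\text{ on $\Omega_i$ for every narrow $i$.}
\end{equation}

First we compare $\lambda$ with $\lambda'$ on $S_i$.
By Lemma~\ref{lem-ordinary}, we can send the line $zz'$ to infinity so that $s_1$ and $s_n$ go to $(0,0)$ and $(1,1)$, and $s$ goes to $(\varphi(\lambda(s)),\varphi(\lambda'(s)))$.
Here $\varphi$ is a M\"obius map from $[w_1,w_n]$ onto $[0,1]$.
As $i$ is narrow, each of $\varphi$ and $1-\varphi$ varies by a factor of at most $4$ on $\Omega_i$.
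So the segments from the image of $s\in S_i$ to $(0,0)$ and to $(1,1)$ have slopes at most~$4$.
The images form a convex or a concave chain, so the same bound holds for segments between images of points of $S_i$.
Therefore
\begin{equation}\label{eq-distortion}
|\lambda'(s)-\lambda'(\tilde s)|\le16\,|\lambda(s)-\lambda(\tilde s)|\qquad\text{for }s,\tilde s\in S_i.
\end{equation}

Let $d$ and $d^*$ be the diameters of the values of $\lambda$ on the children of $v=v_i$ and of $v^*=v_i^*$ in $S_i$.
Exchanging $v$ and $v^*$ if needed, assume that $d\ge d^*$.
The children of $v^*$ are consecutive in $S$ by Lemma~\ref{lem-interval}.
Let $g_1,\dots,g_N$ be the edges $e(s')$ that belong to them, with slopes $\mu_1<\dots<\mu_N$.
By the choice of $f$ and~\eqref{eq-distortion},
\begin{equation}\label{eq-upper}
\mu_{N-R}-\mu_{R+1}\le16\,d\,\max_{\Omega_i}f'.
\end{equation}

Each $g_k$ crosses all the edges $vs$ with $s\in S_i$ a child of $v$.
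So its slope is larger than all of their slopes or smaller than all of them.
Assume that it is larger for at least $N/2$ values of $k$.
The other case is symmetric, with $e(s_1)$ in place of $e(s_n)$.

Let $g_{k-1},g_k,g_{k+1}$ be among these edges, and let $s\in S_i$ be a child of $v$.
By Lemma~\ref{lem-regular},
\[
vs,\ g_{k-1},\ g_k,\ g_{k+1},\ e(s_n)
\]
is a crossing sequence.
Its pinhole $z_s$ lies on $e(s_n)$, as does $z$.
Let $\omega(\cdot)$ denote the cotangent of the angle from $e(s_n)$ to a line.
This is a M\"obius function of the slope, with its pole at $w_n$.
A point $r$ at distance $\rho$ from the line of $e(s_n)$ satisfies
\[
|\omega(zr)-\omega(z_sr)|=|zz_s|/\rho.
\]
If $r$ is an endpoint of $g_k$, then by (C2) this is at most $\gamma=|\omega(g_{k+1})-\omega(g_{k-1})|$.
By the definition of a crossing sequence, $v$ and $s$ are farther from the line of $e(s_n)$ than the corresponding endpoints of $g_k$.
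So the same bound holds for $r=v$ and $r=s$.
Since $v$, $z_s$, and $s$ are collinear, we get $|\omega(zs)-\omega(zv)|\le2\gamma$.
This holds for every child $s\in S_i$ of $v$, and hence
\[
d\le16(\mu_{k+1}-\mu_{k-1}).
\]
Summing over $k$ gives $(N/2-2R-4)\,d\le32(\mu_{N-R}-\mu_{R+1})$.
For large $N$, this and~\eqref{eq-upper} imply~\eqref{eq-expand}.

We now split the indices into at most four intervals.
Before the first narrow index and after the last one, the quantity $(w_i-w_R)/(w_{n-R}-w_i)$ at least doubles every $2R$ steps.
Between these two indices we have $f'\ge2$, because $f'$ is monotone.
So $f(w)-w$ increases there and changes sign at most once.
If $i_0$ is the first index of the part with $f(w_j)\ge w_j$, then on this part
\[
w_{j+R}-w_{i_0}\ge f(w_j)-f(w_{i_0})\ge2(w_j-w_{i_0}).
\]
The part with $f(w_j)<w_j$ is symmetric, using the reciprocal of the distance to its last term.
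Thus $(w_i)$ is lacunary on each of the four intervals, and the claim follows.
\end{proof}

Let $J$ be the interval from Claim~\ref{claim-lacunary}.
Let a M\"obius map $\psi$ realize the equivalence of $(x_i)_{i\in J}$ with a positive increasing sequence $(\xi_i)$ satisfying $\xi_{i+R}\ge2\xi_i$.
Let $\chi$ realize the equivalence of $(x_i)$ with $(y_i)$.

The nodes $t_i$ with even $i$ and the nodes $s_i$ with odd $i$ are pairwise independent, and their tracks to $t'_i$ and $s'_i$ have the same description.
Hence a \emph{single} M\"obius map $F$ realizes the equivalence of $(x_i)$ with $(x'_i)$ and of $(y_i)$ with $(y'_i)$.
By monotonicity, this extends to the indices of the other parity.
Consider its conjugates
\[
F_1=\psi F\psi^{-1}\qquad\text{and}\qquad F_2=\psi\chi^{-1}F\chi\psi^{-1}.
\]
For indices at distance at least $3B$ from the ends of $J$, properties (a) and (c) give
\begin{equation}\label{eq-moves}
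\xi_{i-2B}\le F_1(\xi_i)\le\xi_{i+2B}\qquad\text{and}\qquad\xi_{i-R}\le F_2(\xi_i)\le\xi_{i+R}.
\end{equation}

For a M\"obius map with matrix $A$, the number $\Theta=(\tr A)^2/\det A$ is invariant under conjugation.
So it is the same for $F_1$ and $F_2$.
We estimate it.
Let $\Phi\in\{F_1,F_2\}$, and let $i$ be in the middle third of $J$.
Put $p=\xi_{i-5B}$, $q=\xi_{i+5B}$, $p'=\Phi(p)$, and $q'=\Phi(q)$.
By~\eqref{eq-moves}, both $p$ and $p'$ are at most half of $\min\{\xi_i,\Phi(\xi_i)\}$, and both $q$ and $q'$ are at least twice $\max\{\xi_i,\Phi(\xi_i)\}$.
There is a constant $\kappa$ such that
\[
\frac{\Phi(\xi)-p'}{1-\Phi(\xi)/q'}=\kappa\,\frac{\xi-p}{1-\xi/q}\quad\text{for all }\xi,
\qquad\text{and then}\qquad
\Theta=\frac{\bigl(\kappa(1-p/q')+1-p'/q\bigr)^2}{\kappa(1-p/q)(1-p'/q')}.
\]
Substituting $\xi=\xi_i$ shows that $\kappa$ is within an absolute constant factor of $\Phi(\xi_i)/\xi_i$.
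Therefore
\begin{equation}\label{eq-trace}
\frac1C\le\Theta\Big/\max\left\{\frac{\Phi(\xi_i)}{\xi_i},\frac{\xi_i}{\Phi(\xi_i)}\right\}\le C
\end{equation}
for an absolute constant $C$.

Take an interval of $N$ siblings $t_i$ in the middle third of $J$, where we may assume that $6$ divides $N$.
By (b) and the monotonicity of $(x'_i)$, one of two things happens.
Either the labels $x'_i$ of its upper half all lie beyond its upper end, or those of its lower half all lie before its lower end.
So it contains indices $j$ and $k=j+N/3$ with $F_1(\xi_j)\ge\xi_k$ or $F_1(\xi_k)\le\xi_j$.
In both cases, \eqref{eq-trace} for $F_1$ gives $\Theta\ge\xi_k/(C\xi_j)$.
On the other hand, \eqref{eq-moves} and~\eqref{eq-trace} for $F_2$ at $i=j+N/6$ give $\Theta\le C\xi_{i+R}/\xi_{i-R}$.
Hence
\[
C^2\ge\frac{\xi_k}{\xi_{i+R}}\cdot\frac{\xi_{i-R}}{\xi_j}\ge2^{N/(6R)-2}.
\]
Since $R$ depends only on $h$, this fails for large $N$.
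Thus $G$ has no representation with $h$ convex obstacles.\qed

\begin{remark}
Theorem~\ref{thm-main} leaves open how fast the convex obstacle number of $n$-vertex planar graphs can grow.
Outerplanar graphs have treewidth at most two, so it is also natural to ask whether all graphs of treewidth two have bounded convex obstacle number.
\end{remark}

\end{document}
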